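# Global dynamics and exact stability boundaries of forced swarmalators in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze $N$ resonantly forced swarmalators on a $p$-dimensional torus, for arbitrary $p$ and $N\ge3$. Earlier work gave local stability boundaries for $p\le3$ and proposed a table for general $p$. We determine the fate of almost every initial condition throughout the region where the pinned state is stable, apart from finitely many exceptional ratios of forcing to coupling. This yields sharp thresholds for global pinning and a new attractor, the canted state. We also derive the stability conditions of the known static states for unequal clusters and general phase distributions, which corrects two entries of the proposed table. For repulsive coupling we classify the stable equilibria that are spatially cohesive. Finally, we construct a swarmalator chimera with a peanut-shaped loop in the continuum limit.

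## I. Introduction

Swarmalators are oscillators whose motion and internal phase influence each other [1]. They are used to describe microswimmers, driven colloids and robot swarms [2]. Many of these systems are steered by a periodic field, so it matters how strong the field must be to capture the whole population, and what happens below that strength.

Lizárraga and de Aguiar studied forced swarmalators in the plane numerically [3]. Anwar, Ghosh and O'Keeffe obtained analytic boundaries on a ring [4], and then in two and three dimensions [5], using the periodic model of Ref. [6]. They linearized about the pinned state and about states with two equal clusters, and located the phase locked state by matching it to its neighbors. They proposed boundaries for general $p$ and left the chimera open, even on the ring.

More is known without forcing. For the unforced ring, O'Keeffe proved a global synchronization theorem using a gradient structure [7], and Tchinda Djeudjo, O'Keeffe and Carletti cataloged the stable equilibria [8]. Their classifications use the variables $x\pm\theta$, which do not simplify the problem in the same way when there is forcing or $p>1$.

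This paper treats the forced model in every dimension. Its main tools are a Lyapunov function that works for repulsive coupling, where the flow is not a gradient flow, and a lemma that reduces the classification of static states to the ring. To our knowledge, these give the first global convergence results for this model.

## II. Mathematical Model

*Equations of motion.* In the frame of the resonant drive, the model of Ref. [5] is

$$
\begin{aligned}
\dot x_i^a&=\frac1N\sum_j\sin(x_j^a-x_i^a)\cos(\theta_j-\theta_i),\qquad a=1,\dots,p,\\
\dot\theta_i&=-F\sin\theta_i+\frac KN\sum_j\sin(\theta_j-\theta_i)\sum_a\cos(x_j^a-x_i^a).
\end{aligned}\tag{1}
$$

All variables are angles. We take $F>0$ and $N\ge3$, and write $k=-K$. Each spatial coordinate can be translated or reflected separately. The diagonal $x_i^1=\dots=x_i^p$ is invariant and carries the ring model with coupling $pK$.

*Mean field form.* Let $\langle\cdot\rangle$ denote the population average, $\perp$ rotation by $\pi/2$, and $e_1=(1,0)^T$. Put
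$$u_i^a=(\cos x_i^a,\sin x_i^a)^T,\qquad v_i=(\cos\theta_i,\sin\theta_i)^T,\qquad M_a=\langle u^av^T\rangle .$$
Then

$$
\dot x_i^a=u_i^{a\perp}\cdot M_av_i,\qquad \dot\theta_i=-F\sin\theta_i+K\sum_a u_i^a\cdot M_av_i^\perp. \tag{2}
$$

With $H=\frac N2\sum_a\|M_a\|^2$ (Frobenius norm), this reads $\dot x=\nabla_xH$ and $\dot\theta=K\nabla_\theta H-F\sin\theta$. We write $R=\langle\cos\theta\rangle$.

*Cohesion.* Define $g_i^a=u_i^a\cdot M_av_i$. At an equilibrium,
$$M_av_i=g_i^au_i^a,\qquad \langle\sin\theta\rangle=0 .\tag{3}$$
We call the equilibrium *cohesive* if every $g_i^a>0$, so that the mean field pulls a displaced swarmalator back. Since $\partial\dot x_i^a/\partial x_i^a=1/N-g_i^a$, this holds whenever the positions are stable with the phases frozen.

*Stability.* An equilibrium is *unstable* if its Jacobian has an eigenvalue with positive real part, and *spectrally stable* otherwise. It is *stable* if it lies on a $d$-dimensional manifold of equilibria and all but $d$ eigenvalues have negative real part. We use three standard facts.

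- (F1) A stable equilibrium is Lyapunov stable, and all nearby orbits converge to points of its manifold [9].
- (F2) The orbits that converge to unstable equilibria form a null set. This follows from the center-stable manifold theorem [10] and a countable covering.
- (F3) If an analytic function $V$ of the state $X$ satisfies $\dot V\ge\epsilon(|\nabla V|^2+|\dot X|^2)$ for some $\epsilon>0$, then every orbit converges to an equilibrium [11].

## III. Collective States

A *cluster* is a maximal group with the same position and phase. For two clusters, let $\alpha$ and $\beta=1-\alpha$ be their population fractions, $\Delta_a$ their spatial offsets, and $\delta=\theta_2-\theta_1$. Set
$$c=\sum_a\cos\Delta_a,\qquad \sigma=\sum_a\sin^2\Delta_a,\qquad q=\sqrt{\alpha^2+\beta^2}.$$

*Pinned.* There is one cluster, at $\theta=0$.

*Split pinned.* There are two clusters with all $\Delta_a=\pi$, at $\theta_1=0$ and $\theta_2=\pi$.

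*Canted.* There are two clusters with all $\Delta_a=\pi$ and $\sin\delta\neq0$. Both phases tilt away from the drive, as in the spin-flop phase of an antiferromagnet. This state does not appear in Refs. [4, 5].

*Sync dots.* There are two clusters with $\delta=\pm\pi/2$.

*Phase locked.* All positions coincide, and $\langle v\rangle=Re_1$ with $R=F/(pk)$ and $|R|<1$.

Our results are the following.

**Theorem 1 (global dynamics).**

(a) Almost every orbit converges to the pinned state if $K\le0$ and $F>pk$, or if $K>0$ and
$$F>F_*=pK\sqrt{1-2/N+2/N^2}.$$
Neither threshold can be lowered.

(b) Let $K>0$. Except at finitely many values of $F/K$, almost every orbit converges to a stable pinned, split pinned or canted state.

**Theorem 2 (stability boundaries).** Each state below is stable under the stated conditions, and unstable if one of them is strictly reversed.

(a) Pinned: $F>-pK$.

(b) Split pinned: $K>0$ and $F<pK(\alpha-\beta)$.

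(c) Canted: $K>0$ and $F<pKq$. This state exists for $|\alpha-\beta|<F/(p|K|)<1$.

(d) Sync dots, with $K<0$ and $\alpha\ge\beta\ge2/N$:
$$c>0,\qquad k(p-c)<1,\qquad \sigma>(\alpha/\beta)^2(p-c).\tag{4}$$
Here $|c|=F/(kq)$.

(e) Phase locked: $K<0$, all $\cos\theta_i>0$, and $\langle\sec\theta\rangle<2R$.

**Theorem 3 (repulsive coupling).** Let $K<0$. A spectrally stable cohesive equilibrium is pinned, is phase locked, is a pair of sync dots, or has three or four clusters of which at most two have more than one member. There is no such equilibrium if
$$F<(1-2/N)\,(pk-1)/\sqrt2 .$$

**Theorem 4 (chimera).** For every $pk>1$ sufficiently close to $1$, there is an $F$ with $0.95<F/(pk-1)<1.05$ at which the continuum model has a stationary solution of the following form. Two point clusters are at rest, and the remaining population circulates on a peanut-shaped loop. The solution lies on the diagonal. In the flow that it generates there, the clusters are hyperbolic sinks and the loop is a hyperbolic attracting cycle.

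## IV. Analysis

Perturbations $(\xi_a,\eta)$ of position and phase that sum to zero over one cluster leave every $M_a$ unchanged to first order. These *internal modes* therefore obey

$$
\dot\xi_a=-g^a\xi_a+b^a\eta,\qquad
\dot\eta=K\sum_ab^a\xi_a-\Big(K\sum_ag^a+F\cos\theta\Big)\eta, \tag{5}
$$

where $b^a=u^{a\perp}\cdot M_av^\perp$. A cluster with $n$ members contributes $n-1$ copies of this system. The remaining *collective modes* move the clusters rigidly.

### A. Analysis of the pinned state

Here $g^a=1$ and $b^a=0$. The internal eigenvalues are $-1$ and $-pK-F$. The collective ones are $-F$ and the $p$ translational zeros. This proves Theorem 2(a).

For the global result, let $S=\langle\sin^2\theta\rangle$ and $\Sigma=\langle vv^T\rangle$. We claim that in every configuration
$$\langle|M_av^\perp|^2\rangle\le\det\Sigma\le S(1-S).\tag{6}$$
If $\Sigma$ is singular, all $v_i$ are parallel and the left side vanishes. Otherwise $\langle v^\perp v^{\perp T}\rangle=(\det\Sigma)\Sigma^{-1}$, and
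$$0\le\langle|u^a-M_a\Sigma^{-1}v|^2\rangle=1-\operatorname{tr}(M_a\Sigma^{-1}M_a^T).$$
These give the first inequality in (6). The second holds because $\Sigma$ has diagonal entries $1-S$ and $S$.

Since $\dot R=-\langle\dot\theta\sin\theta\rangle$, Eqs. (2) and (6) and the Cauchy–Schwarz inequality give
$$\dot R\ \ge\ S\left(F-p|K|\sqrt{1-S}\right).\tag{7}$$

Now let $K\le0$ and $F>pk$. By (6), both $|\nabla_\theta H|$ and $|\dot\theta|$ are $O(\sqrt S)$, so $\dot H\ge|\dot x|^2-O(S)$. For a large constant $C$, the function $V=H+CR$ then satisfies $\dot V\ge|\dot x|^2+S$. Also $|\nabla V|^2+|\dot X|^2=O(|\dot x|^2+S)$. By (F3) every orbit converges to an equilibrium, and by (7) the limit has $S=0$.

At such an equilibrium the Jacobian splits into a symmetric position block and a symmetric phase block. If it is spectrally stable, all diagonal entries are nonpositive. The position block gives $g_i^a\ge1/N$. The phase block has diagonal entries
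$$k\sum_a(g_i^a-1/N)-F\cos\theta_i,$$
which excludes $\theta_i=\pi$. Hence all $\theta_i=0$, and (3) shows that all positions coincide.

With (F2), this proves Theorem 1(a) for $K\le0$. The threshold is sharp because the pinned state is unstable for $F<pk$.

### B. Analysis of the split pinned and canted states

For two clusters the center of mass is fixed, and
$$
\begin{aligned}
\dot\Delta_a&=-\sin\Delta_a\cos\delta,\\
\dot\theta_1&=-F\sin\theta_1+K\beta c\sin\delta,\\
\dot\theta_2&=-F\sin\theta_2-K\alpha c\sin\delta.
\end{aligned}\tag{8}
$$
With $r=\alpha v_1+\beta v_2$, the phase equations are $\dot\theta_j=(Fe_1+Kcr)\cdot v_j^\perp$. An equilibrium with $\sin\delta=0$ has $\sin\theta_j=0$. If $\sin\delta\ne0$, the phases are at rest exactly when $Fe_1=-Kcr$. This gives
$$
\begin{gathered}
F=|Kc|\sqrt{q^2+2\alpha\beta\cos\delta},\\
F\cos\theta_1=-Kc(\alpha+\beta\cos\delta),\qquad F\cos\theta_2=-Kc(\beta+\alpha\cos\delta).
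\end{gathered}\tag{9}
$$

Take all $\Delta_a=\pi$, so that $c=-p$ and positions decouple from phases at linear order. Besides the translations, the position eigenvalues are $\cos\delta$ (collective) and $-\alpha+\beta\cos\delta$, $-\beta+\alpha\cos\delta$ (internal). They are all negative exactly when $\cos\delta<0$.

For the split pinned state, the internal phase eigenvalues are $-pK\mp F$. The collective phase block is
$$\begin{pmatrix}-pK\beta-F&pK\beta\\ pK\alpha&F-pK\alpha\end{pmatrix},$$
with trace $-pK$ and determinant $F[pK(\alpha-\beta)-F]$. This proves Theorem 2(b).

In particular, the equal split analyzed in Ref. [5] is unstable for every $F>0$. The responsible eigenvalue, $-K+\sqrt{F^2+K^2}$ for $p=2$, already appears in the spectrum given there. The boundary $F=pK$ is approached only as $\beta\to0$.

For the canted state, (9) gives the stated existence range. It also shows that $\cos\delta<0$ exactly when $F<p|K|q$. The internal phase eigenvalues are $-2pK\alpha$ and $-2pK\beta$, and the collective phase block is
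$$-pK\begin{pmatrix}\alpha&\beta\cos\delta\\ \alpha\cos\delta&\beta\end{pmatrix}.$$
Its trace is $-pK$ and its determinant is $p^2K^2\alpha\beta\sin^2\delta>0$. This proves Theorem 2(c).

Thus a split pinned state tilts continuously into a canted state at $F=pK(\alpha-\beta)$, and the canted state loses stability at $F=pKq$.

### C. Analysis of the sync dots

By the symmetry $\theta\to-\theta$, take $\delta=\pi/2$. Equation (9) gives $F=|kc|q$, $F\cos\theta_1=kc\alpha$ and $F\cos\theta_2=kc\beta$. Only $c$ is fixed, so for $\sigma>0$ these states form a manifold of dimension $2p-1$, translations included.

Let $\gamma,\eta_1,\eta_2$ be the perturbations of $c,\theta_1,\theta_2$. From (8),
$$\dot\gamma=\sigma(\eta_1-\eta_2),\qquad \dot\eta_1=-kc\alpha\eta_1-k\beta\gamma,\qquad \dot\eta_2=-kc\beta\eta_2+k\alpha\gamma .$$
The collective spectrum consists of $2p-1$ zeros and the roots of
$$\lambda^3+kc\lambda^2+(k^2c^2\alpha\beta+k\sigma)\lambda+k^2c\sigma q^2.\tag{10}$$
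For $k,c,\sigma>0$ the Routh–Hurwitz conditions hold, because $q<1$. For $k>0$ and $c<0$ the state is unstable. For $K>0$ and $\sigma>0$ it is also unstable, because $kc$ and $k^2c\sigma q^2$ have opposite signs.

In the first cluster, $g^a=\alpha$ and $b^a=\beta\sin\Delta_a$. Equation (5) gives the eigenvalue $-\alpha$, repeated $p-1$ times, and the roots of
$$\lambda^2+\alpha[1-k(p-c)]\lambda+k[\beta^2\sigma-\alpha^2(p-c)].\tag{11}$$
For the second cluster, exchange $\alpha$ and $\beta$. Positivity of these coefficients gives (4), which proves Theorem 2(d).

By Cauchy–Schwarz, $\sigma\le(p-c)(1+c/p)$, with equality when all $\cos\Delta_a$ agree. Hence stable dots with given sizes exist exactly when
$$\max\left\{1-\frac1{pk},\ \frac{\alpha^2}{\beta^2}-1\right\}<\frac{F}{pkq}<1.\tag{12}$$

For $\alpha=\beta$ this is the range proposed in Ref. [5]. That work also suggested that stability does not depend on the cluster sizes. Equation (12) shows that it does, and that the size ratio must be below $\sqrt2$.

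As $\alpha/\beta$ increases from $1$ to $\sqrt2$, $q$ increases from $1/\sqrt2$ to $\sqrt6-\sqrt3\approx0.717$. The intervals (12) are nonempty and vary continuously, so their union over the sizes is
$$(pk-1)/\sqrt2<F<(\sqrt6-\sqrt3)\,pk.\tag{13}$$
Every positive $F$ in this range supports stable dots for all large $N$.

### D. Analysis of the phase locked state

For positive numbers $g_i$, define
$$L_{ij}=g_i\delta_{ij}-\frac{v_i\cdot v_j}{N},\qquad \Gamma=\Big\langle\frac{vv^T}{g}\Big\rangle .\tag{14}$$
The matrix $L$ is congruent to $I-WW^T$, where $W$ has rows $v_i^T/\sqrt{Ng_i}$ and $W^TW=\Gamma$. So $L\succeq0$ exactly when $\Gamma\preceq I$. The dimension of $\ker L$ is the multiplicity of the eigenvalue $1$ of $\Gamma$.

In a phase locked state, $g_i=R\cos\theta_i$ and the Jacobian is block diagonal. The phase block has entries $(pK/N)\,v_i\cdot v_j$, so the state is unstable for $K>0$. Each of the $p$ position blocks is $-L$.

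Let $K<0$. If some $\cos\theta_i\le0$, then $-L$ has a positive diagonal entry and the state is unstable. Otherwise the phase block has two negative eigenvalues and $N-2$ zeros, which match the family $\langle v\rangle=Re_1$. Moreover,
$$\Gamma=\operatorname{diag}\left(1,\ \langle\sec\theta\rangle/R-1\right).$$
If $\langle\sec\theta\rangle<2R$, each position block has one translational zero and is otherwise negative. If $\langle\sec\theta\rangle>2R$, it has a positive eigenvalue. This proves Theorem 2(e).

Jensen's inequality gives $\langle\sec\theta\rangle\ge1/R$, with equality for the phases $\pm\arccos R$. So for even $N$, stable phase locked states exist exactly when $pk/\sqrt2<F<pk$. For odd $N$, placing one swarmalator at $\theta=0$ gives the same range as $N\to\infty$.

### E. Analysis of the remaining static states

Throughout this subsection $K\ne0$. The next lemma uses the dual certificate argument familiar from semidefinite relaxations of synchronization problems [12].

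**Lemma.** A spectrally stable cohesive equilibrium is either a pair of sync dots, or lies on the diagonal after translating and reflecting coordinates. In the second case $L\succeq0$.

*Proof.* Let $L_a$ and $\Gamma_a$ be the matrices (14) built from $g_i^a$. Let $U_a$ have rows $u_i^{aT}$. By (3), $L_aU_a=0$.

We first show that $L_a\succeq0$. Equation (3) gives $M_a=M_a\Gamma_a$, and cohesion gives $M_a\neq0$. If $M_a$ has rank two, then $\Gamma_a=I$ and the claim follows. If it has rank one, then $u_i^a=s_iu$ with $s_i=\pm1$. The $x^a$ block of the Jacobian then decouples and has entries $-s_i(L_a)_{ij}s_j$, so spectral stability gives the claim.

For two coordinates $a$ and $a'$,
$$0\le\operatorname{tr}(U_{a'}^TL_aU_{a'})=\operatorname{tr}\big(U_{a'}^T(L_a-L_{a'})U_{a'}\big)=\sum_i(g_i^a-g_i^{a'}).$$
Exchanging $a$ and $a'$ shows that this sum is zero. Hence $L_aU_{a'}=0=L_{a'}U_{a'}$, and so $g_i^a=g_i^{a'}=:g_i$.

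Suppose that the $v_i$ lie on exactly two lines, and that these are orthogonal. By (3), swarmalators on the same line either coincide or differ by $\pi$ in every variable. Such a shift preserves the interaction term in $\dot\theta$ and reverses the forcing term. So a line carrying both types has $\sin\theta=0$. The other line then has $\sin\theta=\pm1$, and $\langle\sin\theta\rangle=0$ forces it to carry both types too, which is impossible. Thus there are just two clusters, and they are sync dots.

In every other case, put $Q_a=M_a^TM_a$. The numbers $v_i^TQ_av_i=g_i^2$ and $\operatorname{tr}Q_a=\langle g\rangle$ do not depend on $a$. If some $v_i,v_j$ are neither parallel nor orthogonal, then $v_iv_i^T$, $v_jv_j^T$ and $I$ span the symmetric matrices, so $Q_a$ does not depend on $a$. If all the $v_i$ are parallel, then $v_i^TQ_av_j=(v_i\cdot v_j)g_i^2$. Either way,
$$u_i^a\cdot u_j^a=\frac{v_i^TQ_av_j}{g_ig_j}$$
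does not depend on $a$. Planar configurations with the same Gram matrix differ by a rotation or a reflection. ∎

It remains to classify the spectrally stable cohesive equilibria of the ring model with coupling $pK$. We drop the index $a$.

*Rank one.* After a translation, $u_i=s_ie_1$ with $s_i=\pm1$. Put $m=\langle sv\rangle$ and $h_\pm=Fe_1\pm pKm$. Then $g_i=s_i\,m\cdot v_i$, and equilibrium requires $h_{s_i}\cdot v_i^\perp=0$. If $h_s\ne0$, this condition and $g_i>0$ determine the phase of every swarmalator with sign $s$. So there are at most two clusters unless $h_s=0$ for an occupied sign, which we may take to be $+$.

Suppose $h_+=0$. The phase block is symmetric and decoupled, with diagonal entries
$$-pK(g_i-1/N)-F\cos\theta_i=pK/N-h_{s_i}\cdot v_i .$$
For $s_i=1$ the entry is $pK/N$, so $K<0$ and $m=Fe_1/(pk)$. A swarmalator with $s_j=-1$ would have $h_-=2Fe_1$, and hence $\theta_j=\pi$. Its entry would be at least $F$, since $L_{jj}=g_j-1/N\ge0$. So no such swarmalator exists, and the state is phase locked or pinned.

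*Rank two.* Put $g(\theta)=|Mv(\theta)|$, which is positive and $\pi$-periodic. By (3), the phase of a swarmalator determines its position. By (2), the phase must be a zero of
$$\Phi(\theta)=pKg'(\theta)-F\sin\theta .$$
The function $\Phi$ is analytic and not identically zero, and
$$g^2\,\Phi(\theta)\Phi(\theta+\pi)=p^2K^2(gg')^2-F^2g^2\sin^2\theta$$
is a trigonometric polynomial of degree at most four. It has at most eight zeros, so $\Phi$ has at most four, counted with multiplicity.

At most two of these zeros have $\Phi'\le0$. Indeed, between two simple zeros with $\Phi'<0$ lies another zero, so three zeros with $\Phi'\le0$ would give a total count of at least five.

Differentiating $g$ twice gives $g''=-g+b^2/g$. The internal block (5) therefore has determinant $-g\Phi'$. A cluster with two or more members must then have $\Phi'\le0$.

For $K>0$ the same holds for a single swarmalator. The Hessian of $\frac N2\|M\|^2+\frac F{pK}\sum_i\cos\theta_i$ must be negative semidefinite. Its $2\times2$ block for that swarmalator, minus $I/N$, is then negative definite, and its determinant is $-g\Phi'/(pK)$.

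So for $K>0$ there are at most two clusters. For $K<0$ there are at most four, and at most two of them have more than one member.

*One or two clusters.* A single cluster at $\theta=\pi$ has the eigenvalue $F>0$. Two clusters that are not sync dots have $\sin\Delta_a=0$ by (8), with eigenvalues $-\cos\Delta_a\cos\delta$. Spectral stability leaves two possibilities. Either all $\Delta_a=\pi$, and the state is split pinned or canted. Or all $\Delta_a=0$ and $\cos\delta>0$, and the state is phase locked by (9).

*Proof of Theorem 3.* Split pinned and canted states are unstable for $K<0$, so the classification follows.

For the bound, assume $pk>1$. A pair of sync dots has a cluster with at least two members. Then (11) requires $k(p-c)\le1$, so $F=kcq\ge(pk-1)/\sqrt2$.

Any other candidate lies on the diagonal and has $L\succeq0$. Put $G=\langle g\rangle$. Testing $L$ on the constant vector gives $G\ge R^2$. Testing it on $(\cos\theta_i)$ and $(\sin\theta_i)$ and adding gives $G\ge\|\Sigma\|^2\ge1/2$. The trace of the ring Jacobian is
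$$N\left[(pk-1)(G-1/N)-FR\right],$$
and it must be nonpositive. Therefore
$$F\ge(pk-1)\left(\sqrt G-\frac1{N\sqrt G}\right)\ge\left(1-\frac2N\right)\frac{pk-1}{\sqrt2}.\qquad∎$$

*Proof of Theorem 1 for $K>0$.* As in Ref. [7], the flow is a gradient flow in a weighted metric. The function $V=H+(F/K)\sum_i\cos\theta_i$ satisfies $\dot V=|\nabla_xV|^2+K|\nabla_\theta V|^2$. By (F3) and (F2), almost every orbit converges to a spectrally stable equilibrium. There the Hessian of $V$ is negative semidefinite, so $g_i^a\ge1/N$ and cohesion is automatic.

By the classification, the limit is one of the following:

- pinned;
- split pinned, with $F\le pK(\alpha-\beta)$;
- canted, with $F\le pKq$;
- sync dots with $\sigma=0$, which requires $F/K\in\{q,2q,\dots,pq\}$.

The last case and the two equalities occur at only finitely many values of $F/K$. This proves (b).

Every alternative to the pinned state needs $F\le pKq$, and $q$ is largest when one cluster has a single member. This gives $F_*$. Just below $F_*$ the canted state with $\beta=1/N$ is stable, and by (F1) it attracts an open set. ∎

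### F. Analysis of the chimera

In the continuum model, the averages in (2) are taken over a probability measure transported by the flow. We prove Theorem 4 by prescribing the mean field, finding invariant sets of the resulting flow, and weighting them so that they reproduce that field.

*The prescribed flow.* Work on the diagonal, with $\kappa=pk$ and $M=A\operatorname{diag}(1+\rho,1-\rho)$, where $A>0$. Then
$$
\begin{aligned}
\dot x&=-A[\sin(x-\theta)+\rho\sin(x+\theta)],\\
\dot\theta&=-\kappa A[\sin(x-\theta)-\rho\sin(x+\theta)]-F\sin\theta .
\end{aligned}\tag{15}
$$
The shift $\theta\to\theta+\pi$ reverses this vector field, so it turns every source into a sink.

For constants $z_0,\nu>0$ chosen below, set
$$\rho=\epsilon^2/4,\qquad F=A\epsilon^2z_0,\qquad\kappa=1+\epsilon^2z_0\nu,\qquad\theta-x=\epsilon y .$$
In the time $A\epsilon t$, the system does not depend on $A$:
$$
\begin{aligned}
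\theta'&=y+\epsilon\left(\tfrac14\sin2\theta-z_0\sin\theta\right)+O(\epsilon^2),\\
y'&=\sin\theta\,(\cos\theta-z_0)+\epsilon y\left(z_0\nu-\tfrac12\cos2\theta\right)+O(\epsilon^2).
\end{aligned}\tag{16}
$$
Its divergence is $\epsilon z_0(\nu-z)+O(\epsilon^2)$, where $z=\cos\theta$.

At $\epsilon=0$ the system is Hamiltonian, with orbits
$$y^2+(\cos\theta-z_0)^2=w^2.\tag{17}$$
For $1-z_0<w<1+z_0$, the orbit is a single loop around the two centers $y=0$, $\cos\theta=z_0$, with a waist at $\theta=0$. This is the peanut. We take $w=0.7$ and $z_0=\sqrt{0.118}$. Bars denote time averages on this loop, and we choose $\nu=\overline{zy^2}/\overline{y^2}$.

*Averages on the loop.* We have $z'^2=(1-z^2)[w^2-(z-z_0)^2]$. Substitute
$$1+z=\frac{2(1-n)}{1-ns^2},\qquad n=\frac{1+w-z_0}2 .$$
The time element becomes proportional to $ds/\sqrt{(1-s^2)(1-\ell s^2)}$ on $[0,1]$, where
$$\ell=\frac{(1+w)^2-z_0^2}{4w}=0.99 .$$
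The complete elliptic integrals with this parameter are $\mathbf K=3.695637\ldots$ and $\mathbf E=1.015993\ldots$ [13]. Now
$$(1-\bar z)\,\mathbf K=2n\int_0^1\sqrt{\frac{1-s^2}{1-\ell s^2}}\ \frac{ds}{1-ns^2}.$$
Replacing the square root by $1$ gives the upper bound $2\sqrt n\operatorname{artanh}\sqrt n=1.9234\ldots$. The error of this replacement is at most
$$\frac{2n}{1-n}\left[1-\frac{\mathbf E-(1-\ell)\mathbf K}{\ell}\right]<0.047 .$$
Hence $0.479<\bar z<0.493$.

With $\zeta=1+z$, the equation of motion gives
$$(\ln\zeta)''=\zeta^2-(2+z_0)\zeta+\frac{(1+z_0)^2-w^2}{\zeta}.$$
Averaging, and using $\ell\,\overline{s^2}=1-\mathbf E/\mathbf K$, we obtain
$$\overline{z^2}=z_0\bar z+B,\qquad B=w(1-2\mathbf E/\mathbf K)=0.3151\ldots$$

Next, average $z''=-zy^2-(1-z^2)(z-z_0)$ to get one expression for $\overline{zy^2}$. Equation (17) gives a second. The cubic moments cancel in their sum, leaving
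$$\nu=\frac{z_0(1+B)-(1-w^2)\bar z}{2\,(w^2-z_0^2-B+z_0\bar z)}.$$
This decreases in $\bar z$. The bounds on $\bar z$ therefore give $0.442<\nu<0.469$ and $0.479<\overline{z^2}<0.485$. In particular,
$$z_0<\nu<\bar z,\qquad z_0^2<\overline{z^2}<\tfrac12 .\tag{18}$$

*The loop and the clusters.* We use Pontryagin's theorem [14]. Consider a closed orbit of a planar Hamiltonian system, perturbed so that the divergence is $\epsilon D+O(\epsilon^2)$. Suppose that $D$ integrates to zero over the enclosed region and has negative time average on the orbit. Then for small $\epsilon>0$ there is a unique nearby closed orbit, and it is hyperbolic and attracting.

The first hypothesis is our choice of $\nu$, and the second is $\nu<\bar z$. So (15) has an attracting cycle near the peanut. Since $\nu>z_0$, the two centers become sources. Shifting them by $\pi$ in phase gives two sinks.

*Self-consistency.* Put mass $\mu/2$ on each sink, and spread mass $1-\mu$ over the cycle uniformly in time. This measure is invariant under (15). It is also symmetric under $(x,\theta)\to(-x,-\theta)$, because the cycle is unique. Its mean field is therefore diagonal, and equals $M$ provided that
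$$\langle\cos(x+\theta)\rangle=\rho\,\langle\cos(x-\theta)\rangle,\qquad 2A=\langle\cos(x-\theta)\rangle .$$
The first equation is linear in $\mu$, and the second defines $A$. As $\epsilon\to0$ their solution satisfies
$$\frac{\mu}{1-\mu}\to\frac{1-2\overline{z^2}}{1-2z_0^2},\qquad 2A-(1-2\mu)\to0 .$$
For small $\epsilon$ this gives $0.037<\mu<0.053$ and $A>0$, so the measure is a stationary solution. Finally, $F/(\kappa-1)=A/\nu$ lies between $0.95$ and $1.05$. This proves Theorem 4. ∎

Table I compares the static boundaries with those proposed earlier.

| State | Proposed in Ref. [5] | Proved here |
|---|---|---|
| Pinned | $F>-pK$ | Same; attracts almost every orbit there if $K\le0$ or $F>F_*$ |
| Split pinned | $F<pK$ | $F<pK(\alpha-\beta)$ |
| Canted | Not reported | $pK\lvert\alpha-\beta\rvert<F<pKq$ |
| Sync dots | $\frac{pk-1}{\sqrt2}<F<\frac{pk}{\sqrt2}$ | Eq. (12); over all sizes, $\frac{pk-1}{\sqrt2}<F<(\sqrt6-\sqrt3)pk$ |
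| Phase locked | $\frac{pk}{\sqrt2}<F<pk$ | Same for even $N$; stable when all $\cos\theta_i>0$ and $\langle\sec\theta\rangle<2R$ |

*Table I. Stability regions in $p$ dimensions, with $k=-K$.*

## V. Discussion

In the region $F>-pK$, the long-term behavior of almost every orbit is now known in every dimension, apart from finitely many ratios $F/K$. For attractive coupling, the last obstacle to global pinning is a canted state in which a single swarmalator holds out. For repulsive coupling, global pinning begins as soon as the pinned state is locally stable. Below that threshold, unequal sync dots coexist with phase locked states in the strip $1/\sqrt2<F/(pk)<\sqrt6-\sqrt3$ for large $N$.

The chimera construction addresses the question, raised in Ref. [4], of why the loop is shaped like a peanut. To leading order it is a level curve of a double-well Hamiltonian. The resting clusters are the time-reversed images of two sources inside it.

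Several questions remain for $0<F\le pk$. We have not excluded stable equilibria that are not cohesive, nor decided when the three- and four-cluster exceptions in Theorem 3 are stable. We also have no global convergence result in this range.

Theorem 4 gives existence, and attraction of individual swarmalators, near $pk=1$. It does not give stability against perturbations of the mean field, or continuation to the couplings simulated in Refs. [4, 5]. For $p\ge2$ its clusters have $g<0$, so by (5) they repel in directions off the diagonal. The chimeras seen in higher dimensions are therefore unlikely to be copies of this ring solution, and their structure remains open.
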